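\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\I{\mathbb I}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\bY{\mathbf Y}
\def\FN{\mathrm{FN}}
\def\FP{\mathrm{FP}}
\def\sgn{\operatorname{sgn}}
\def\wh{\widehat}
\def\wt{\widetilde}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\allowdisplaybreaks

\begin{document}
\title{On the optimal extremal precision of heavy-tailed linear time series without invertibility, causality or summability}
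\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How well can the extremes of a heavy-tailed moving average be predicted from its past? Verma, Stoev and Chen found the optimal extremal precision for causal, invertible models whose coefficients satisfy a summability condition. We remove all three restrictions and assume only that the series converges. Their formula remains valid without invertibility, although linear predictors may then fall short of it. For non-causal models with infinitely many anticipating terms, the optimal extremal precision is one, unless the coefficients eventually obey a geometric recursion. In that exceptional case we compute the precision for innovations with a regular density, and we show that every larger value up to one occurs for other innovations with equivalent tails. The summability condition is removed by an entropy argument. Finally, we give a model-free predictor that is asymptotically calibrated and optimal for every stationary ergodic series. For a large class of linear series, including long-memory ones, it remains so when the threshold grows with the sample size.
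\end{abstract}

\section{Introduction}\label{s:intro}

Consider the stationary time series
\begin{equation}\label{e:model}
Y_t=\sum_{j\in\Z}a_j\epsilon_{t-j},\qquad t\in\Z,
\end{equation}
where the innovations $\epsilon_t$ are iid and regularly varying with index $\alpha>0$ and tail weights $p_+$ and $p_-=1-p_+$. Having observed $Y_s$, $s\le t$, we wish to predict the event $\{Y_{t+h}>y\}$ for a large threshold $y$. A predictor is \emph{calibrated} if its alarms are exactly as frequent as the event, and its \emph{precision} is the probability of the event given an alarm. Let $\lambda_h(y)$ be the largest precision of a calibrated predictor.

This framework is due to \cite{VSC}. Put
\begin{equation}\label{e:eta}
\eta_j=p_+(a_j)_+^\alpha+p_-(-a_j)_+^\alpha,\qquad \eta=\sum_j\eta_j.
\end{equation}
Their Theorem 3.4 identifies the \emph{optimal extremal precision} as
\begin{equation}\label{e:VSC}
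\lim_{y\to\infty}\lambda_h(y)=\frac1\eta\sum_{j\ge h}\eta_j.
\end{equation}
It assumes that the model is causal ($a_j=0$ for $j<0$) and invertible, and that $a$ lies in the class $\mathcal S_\alpha$ of sequences with $\sum_j|a_j|^\delta<\infty$ for some $\delta\in(0,\alpha)\cap(0,2]$. Invertibility is central to their proof, because it makes the past innovations observable and gives the optimal predictor in closed form. Their Theorem 3.3 shows that the optimal predictor at a fixed level can be learned from data in autoregressive models. They list inference for MA($\infty$) and FARIMA models as an open problem.

Two other lines of work are close to ours. \cite{BS} characterize and consistently estimate the best \emph{homogeneous} predictor based on a finite regularly varying covariate vector. They also observe that perfect asymptotic precision occurs in some spectrally discrete models. Optimizing over homogeneous predictors bounds the unrestricted optimum from below. For non-causal moving averages, \cite{Fries} and \cite{GLR} describe the limiting law of the future path given an extreme observed past. The idea of locating a large innovation from the shape of the path, which we use below, appears in these papers. So does the contrast between the ambiguous anticipative AR(1) and the nearly deterministic anticipative AR(2).

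In this paper we determine the optimum over \emph{all} predictors based on the infinite past, assuming only that \eqref{e:model} converges. Provided the right tail of $Y_0$ is not negligible next to the left one, Theorem~\ref{t:main} states that
\begin{equation}\label{e:intro}
\lambda_h(y)=1-\beta_h\,\frac{\P(|\epsilon_0|>y)}{\P(Y_0>y)}+o(1),\qquad y\to\infty,
\end{equation}
with an explicit constant $\beta_h$. The form of $\beta_h$ is decided by the behavior of $a_j$ as $j\to-\infty$; see Table~\ref{tab:summary}. For one family of coefficients, which we call geometric, \eqref{e:intro} needs a regularity condition on the density of the innovations. Theorem~\ref{t:range} shows that such a condition is unavoidable, and finds the exact range of limiting precisions without it. In particular, homogeneous predictors can be strictly suboptimal, even for an anticipative AR(1) with a smooth positive innovation density.

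\begin{table}[!htb]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Coefficients} & \textbf{Innovations} & \textbf{Optimal Extremal Precision}\\
\hline
One-sided, starting at $a_m$ & Arbitrary & $\sum_{j\ge m+h}\eta_j/\eta$\\
\hline
Generic & Arbitrary & $1$\\
\hline
Geometric & Regular density & $1-\beta_h/\eta$, with $\beta_h$ in \eqref{e:beta-geo}\\
\hline
Geometric & Arbitrary & Every value in $[1-\beta_h/\eta,1]$ occurs\\
\hline
\end{tabular}
\caption{Theorems \ref{t:main} and \ref{t:range} when $a\in\mathcal S_\alpha$ and $\eta>0$. The three types of coefficients are introduced in Definition~\ref{d:types}.}
\label{tab:summary}
\end{table}

When $a\in\mathcal S_\alpha$, a long but finite window of observations is nearly optimal. Without summability, an exceedance may typically be caused by an enormous innovation at a lag that diverges with $y$, so a new argument is needed. We first let an informant reveal these innovations to the forecaster. We then show that the informant's messages carry too little entropy to have been useful.

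We also address inference. Theorem~\ref{t:learn} gives one algorithm that attains $\lambda_h(y)$ for every stationary ergodic series, and hence for the MA($\infty$) and FARIMA models left open by \cite{VSC}. For linear series it also covers thresholds $y_n\to\infty$, where the expected number of exceedances in the sample may diverge arbitrarily slowly.

\medskip
\emph{The paper is organized as follows.} Section~\ref{s:found} sets up the problem and proves the entropy inequality. Section~\ref{s:linear} contains the results on the optimal extremal precision, and Section~\ref{s:inference} those on inference. The remaining proofs are collected in the Appendix.

\section{Optimal Prediction and Side Information}\label{s:found}

In this section $\{Y_t\}$ is any stationary series. We express the optimal precision through error probabilities, and then bound the value of side information.

\subsection{Alarms and Their Errors}

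Fix $h\ge1$. For a threshold $y>0$, write
\[
\F_t=\sigma(Y_s,\ s\le t),\qquad Z_t=\I(Y_t>y),\qquad q(y)=\P(Y_0>y).
\]
By stationarity we may take the present time to be $0$.

\begin{definition}\label{d:alarm}
An alarm based on a $\sigma$-field $\mathcal G$ is a $\mathcal G$-measurable variable $\phi\in[0,1]$, read as the probability of predicting an exceedance. Its miss and false alarm probabilities are $\E[(1-\phi)Z_h]$ and $\E[\phi(1-Z_h)]$. We let $\Delta_h(y;\mathcal G)$ be the infimum over $\phi$ of the larger of the two, and put $\Delta_h(y)=\Delta_h(y;\F_0)$. The alarm is calibrated if $\E\phi=q(y)$. When $q(y)>0$, $\lambda_h(y)$ is the supremum of $\E[\phi Z_h]/q(y)$ over calibrated alarms based on $\F_0$.
\end{definition}

The two error probabilities of a calibrated alarm are equal. Any other alarm can be calibrated by raising it, which adds no misses, or by lowering it, which adds no false alarms. Hence the infimum may be restricted to calibrated alarms, and
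\begin{equation}\label{e:lambda-Delta}
\lambda_h(y)=1-\Delta_h(y)/q(y).
\end{equation}

\begin{remark}
If $\F_0$ has no atoms, the Neyman--Pearson lemma shows that $\lambda_h(y)$ is attained by an indicator. This covers the series in Section~\ref{s:linear}, which are ergodic and unbounded. Indeed, an atom would be a fixed past that recurs almost surely. Such a past is periodic, so $Y_0$ would take finitely many values. Moreover, under \eqref{e:right} below, regular variation of $\P(|Y_0|>y)$ gives $\P(Y_0=y)=o(q(y))$. Thus $\limsup_{y\to\infty}\lambda_h(y)$ is the optimal extremal precision in the sense of Definition 2.3 of \cite{VSC}.
\end{remark}

\subsection{The Value of Side Information}

We write $H(\cdot\mid\cdot)$ for conditional Shannon entropy. The proof of the next lemma adapts the classical comparison of the entropy rates of two partitions \citep[see, e.g.,][Chapter 4]{Walters}.

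\begin{lemma}\label{l:side}
Let $\{(Y_t,W_t)\}$ be stationary, with $W_t$ countably valued, and let $\mathcal W=\sigma(W_t,\ t\le0)$. If $H(W_0\mid Y_0)<\infty$, then
\[
\Delta_h(y)\le\Delta_h(y;\F_0\vee\mathcal W)+2\sqrt{h\,q(y)\,H(W_0\mid Y_0)}.
\]
\end{lemma}

\begin{proof}
The numbers $c_n=H(W_{-n},\dots,W_0\mid\F_0)$ are finite and non-decreasing. By stationarity and subadditivity,
\[
c_n\le c_{n+h}=H(W_{-n},\dots,W_h\mid\F_h)\le H(W_{-n},\dots,W_0\mid\F_h)+hH(W_0\mid Y_0).
\]
Since $Z_h$ is $\F_h$-measurable, the mutual information between $Z_h$ and $(W_{-n},\dots,W_0)$ given $\F_0$ is at most $hH(W_0\mid Y_0)$.

Let $\pi=\E[Z_h\mid\F_0]$ and $\pi_n=\E[Z_h\mid\F_0,W_{-n},\dots,W_0]$. This mutual information is the expected Kullback--Leibler divergence of Bernoulli($\pi_n$) from Bernoulli($\pi$), which is at least $\E(\sqrt{\pi_n}-\sqrt\pi)^2$. As $\E\pi_n=\E\pi=q(y)$, the Cauchy--Schwarz inequality gives
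\[
\E|\pi_n-\pi|\le2\sqrt{h\,q(y)\,H(W_0\mid Y_0)}.
\]
By martingale convergence, the same bound holds for $\pi_\infty=\E[Z_h\mid\F_0\vee\mathcal W]$.

Given an alarm $\phi'$ based on $\F_0\vee\mathcal W$, put $\phi=\E[\phi'\mid\F_0]$. Then $\E\phi=\E\phi'$ and $\E[\phi Z_h]=\E[\phi'\pi]\ge\E[\phi'Z_h]-\E|\pi_\infty-\pi|$. So each error probability increases by at most $\E|\pi_\infty-\pi|$.
\end{proof}

\section{The Optimal Extremal Precision for Linear Time Series}\label{s:linear}

We state the results in Section~\ref{s:statements}. Section~\ref{s:tools} describes the trace left by one large innovation, and Section~\ref{s:proof} proves the main theorem. Unless stated otherwise, limits are taken as $y\to\infty$. The letter $\sigma$ ranges over the signs $\pm$, identified with $\pm1$.

\subsection{Main Results}\label{s:statements}

The following assumption is in force throughout this section.

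\begin{assumption}\label{a:model}
The $\epsilon_t$ are iid, $G(x):=\P(|\epsilon_0|>x)$ is regularly varying with index $-\alpha<0$, and $\P(\sigma\epsilon_0>x)/G(x)\to p_\sigma$ as $x\to\infty$. The sequence $a$ is not identically zero, and the sums over $j\ge0$ and $j<0$ in \eqref{e:model} converge almost surely.
\end{assumption}

In particular, $a_j\to0$ as $|j|\to\infty$.

\begin{definition}\label{d:types}
The sequence $a$ is

(i) one-sided if, for some $m$, we have $a_m\ne0$ and $a_j=0$ for all $j<m$;

(ii) geometric if it is not one-sided and there are $r\ge1$, $\rho\ne0$ and $m\in\Z$ such that
\begin{equation}\label{e:geo}
a_{j-r}=\rho\,a_j\quad\text{for all }j\le m;
\end{equation}

(iii) generic otherwise.
\end{definition}

In the geometric case we take the smallest possible integer $r$ and then the largest possible $m$. Since $a$ vanishes at $\pm\infty$, we have $|\rho|<1$ and $m<\infty$. Let $\K=\{m-r+1,\dots,m\}$, and for $k\in\K$ and $n\ge0$ put
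\[
\omega_{n,\sigma}=|\rho|^{n\alpha}\,p_{\sigma\sgn(\rho^n)},\qquad
b_{k,n,\sigma}=\big(\sigma\rho^{-n}a_{k-nr+h}\big)_+^\alpha.
\]
By \eqref{e:geo}, $b_{k,n,\sigma}$ is constant in $n$ once $nr\ge h$.

With $\eta_j$ as in \eqref{e:eta}, define
\[
\beta_h=\eta_m+\dots+\eta_{m+h-1}\ \text{ if $a$ is one-sided},\qquad \beta_h=0\ \text{ if $a$ is generic}.
\]
If $a$ is geometric, let $\beta_h$ be the value of the finite linear program
\begin{equation}\label{e:beta-geo}
\beta_h=\min_{x\in[0,\infty)^{2r}}\max\Big\{\sum_{k,n,\sigma}\omega_{n,\sigma}(b_{k,n,\sigma}-x_{k,\sigma})_+,\ \sum_{k,n,\sigma}\omega_{n,\sigma}(x_{k,\sigma}-b_{k,n,\sigma})_+\Big\}.
\end{equation}

For $\theta\in[0,1]$, we say that condition $(D_\theta)$ holds if the absolutely continuous part of the law of $\epsilon_0$ has a density $f$ with
\[
\liminf_{x\to\infty}\frac{xf(\sigma x)}{G(x)}\ge\theta\alpha p_\sigma,\qquad\sigma=\pm.
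\]
By the monotone density theorem, $(D_1)$ holds whenever $\epsilon_0$ has a density that is eventually monotone in both tails. Stable, Student and Pareto laws are examples.

\begin{theorem}\label{t:main}
Under Assumption~\ref{a:model}, for every $h\ge1$,
\begin{equation}\label{e:main}
\Delta_h(y)\le\beta_hG(y)+o\big(\P(|Y_0|>y)\big).
\end{equation}
If $a$ is not geometric, or if $(D_1)$ holds, then \eqref{e:main} holds with equality. In that case \eqref{e:intro} holds whenever
\begin{equation}\label{e:right}
\liminf_{y\to\infty}\P(Y_0>y)/\P(|Y_0|>y)>0.
\end{equation}
\end{theorem}

The formula simplifies under the usual tail equivalence
\begin{equation}\label{e:T}
\lim_{y\to\infty}\P(|Y_0|>y)/G(y)=\sum_j|a_j|^\alpha<\infty.
\end{equation}
By Lemma~\ref{l:jump} below, Potter's bounds and dominated convergence, \eqref{e:T} holds if $a\in\mathcal S_\alpha$. It also holds for every convergent series with $G(x)\sim cx^{-\alpha}$.

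\begin{corollary}\label{c:main}
Suppose that $a$ is not geometric or that $(D_1)$ holds.

(i) If \eqref{e:T} holds and $\eta>0$, then $\lambda_h(y)\to1-\beta_h/\eta$. For causal models with $a_0\ne0$ this is \eqref{e:VSC}, with no invertibility and no density required.

(ii) If $\sum_j|a_j|^\alpha=\infty$ and \eqref{e:right} holds, then $\lambda_h(y)\to1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:jump}, $q(y)/G(y)$ tends to $\eta$ in (i) and to $\infty$ in (ii).
\end{proof}

A causal invertible model has $a_0\ne0$, so part (i) contains Theorem 3.4 of \cite{VSC}. The next result shows that the exception made for geometric sequences is real.

\begin{theorem}\label{t:range}
Let $a\in\mathcal S_\alpha$ be geometric, and fix $p_\pm$ with $\eta>0$. For every $\theta\in[0,1]$ there are innovations satisfying Assumption~\ref{a:model}, with $G(x)\sim x^{-\alpha}$ and a smooth positive density, for which
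\[
\lambda_h(y)\to1-\theta\beta_h/\eta\qquad\text{for every }h\ge1.
\]
\end{theorem}

\begin{proof}
See Section~\ref{s:pf-range}.
\end{proof}

\begin{remark}
If $a$ is geometric and $0<p_+<1$, then $\beta_h>0$. Otherwise $b_{k,n,\sigma}$ would not depend on $n$, and \eqref{e:geo} would hold up to $m+h$. So for $a\in\mathcal S_\alpha$ and $0<p_+<1$, the optimal extremal precision is determined by $(a,\alpha,p_+)$ if and only if $a$ is not geometric.
\end{remark}

\begin{example}[Non-invertible MA(1)]
Let $Y_t=\epsilon_t+\vartheta\epsilon_{t-1}$, with $\vartheta>1$ and symmetric innovations. Then $\lambda_1(y)\to\vartheta^\alpha/(1+\vartheta^\alpha)$. Suppose $\alpha\le1$. A finite linear combination of $Y_0,Y_{-1},\dots$ has the form $\sum_{j\ge0}c_j\epsilon_{-j}$ with $\sum_jc_j(-\vartheta)^{-j}=0$, so $\sum_{j\ge1}|c_j|^\alpha\ge\vartheta^\alpha|c_0|^\alpha$. By Lemma 3.4 of \cite{VSC}, its tail dependence coefficient with $Y_1$ is at most $|c_0|^\alpha/\sum_j|c_j|^\alpha\le1/(1+\vartheta^\alpha)$. As $\vartheta\to\infty$, this bound tends to zero while the optimum tends to one.
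\end{example}

\begin{example}[Anticipative autoregressions]
Let $0<p_+<1$. The model $Y_t=\rho Y_{t+1}+\epsilon_t$ with $0<\rho<1$ is geometric, with $r=1$ and $m=0$. The minimum in \eqref{e:beta-geo} is attained at $(x_{0,+},x_{0,-})=(1,0)$ and equals $\eta(1-\rho^{h\alpha})$. So the optimal extremal precision is $\rho^{h\alpha}$ under $(D_1)$, and it can be any number in $[\rho^{h\alpha},1]$ otherwise.

An anticipative AR(2) with complex roots has $a_{-n}=c^n\sin((n+1)\varphi)/\sin\varphi$ for $n\ge0$, where $0<c<1$ and $0<\varphi<\pi$. It is geometric exactly when $\sin(r\varphi)=0$ for some $r\ge1$. Under $(D_1)$, its optimal extremal precision is therefore one if and only if $\varphi/\pi$ is irrational.
\end{example}

\begin{example}[Critical FARIMA]
Let $1<\alpha<2$ and $d=1-1/\alpha$. The FARIMA$(0,d,0)$ coefficients are of order $j^{-1/\alpha}$, so $\sum_j|a_j|^\alpha=\infty$. For symmetric innovations with $G(x)\sim x^{-\alpha}(\log x)^{-2}$, the series converges by the three-series theorem. Hence $\lambda_h(y)\to1$.
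\end{example}

\subsection{Large Innovations and Their Patterns}\label{s:tools}

Let $T(y)=\sum_j\P(|a_j\epsilon_0|>y)$. For a window length $\ell\ge0$, put
\[
\bY=(Y_u)_{-\ell\le u\le h},\qquad\xi_j=\epsilon_{-j}\,(a_{j+u})_{-\ell\le u\le h},
\]
so that $\bY=\sum_j\xi_j$. We use the maximum norm. The following single big jump principle is standard for $a\in\mathcal S_\alpha$ \citep[see][Chapter 4]{KS}. We need it without that restriction.

\begin{lemma}\label{l:jump}
The function $T$ is finite and regularly varying with index $-\alpha$, and $\liminf T(y)/G(y)\ge\sum_j|a_j|^\alpha$. For fixed $\ell$ and $\delta>0$:

(i) $\sup_j\P(\|\bY-\xi_j\|>\delta y)=O(T(y))$.

(ii) Outside an event of probability $O(T(y)^2)$, one of the following holds:
\begin{itemize}
\item[(a)] $\|\xi_j\|\le\delta y$ for all $j$, and $\|\bY\|\le4\delta y$;
\item[(b)] $\|\xi_j\|>\delta y$ for exactly one $j$, and $\|\bY-\xi_j\|\le\delta y$.
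\end{itemize}

(iii) If $g\ge0$ is Lipschitz and positively homogeneous, then
\[
\E\Big|\I(g(\bY)>y)-\sum_j\I(g(\xi_j)>y)\Big|=o(T(y)).
\]
In particular, $\P(|Y_0|>y)\sim T(y)$ and $q(y)=\sum_j\P(a_j\epsilon_0>y)+o(T(y))$.
\end{lemma}

\begin{proof}
See Section~\ref{s:pf-jump}.
\end{proof}

It follows that $G=O(T)$. It also follows that, under \eqref{e:T}, remote lags are negligible:
\begin{equation}\label{e:tight}
\lim_{K\to\infty}\limsup_{y\to\infty}\frac1{G(y)}\sum_{|j|>K}\P(|a_j\epsilon_0|>cy)=0\qquad\text{for all }c>0.
\end{equation}

Let $X=(Y_{-i})_{i\ge0}$ be the observed past, and call $v_j=(a_{j-i})_{i\ge0}$ the \emph{pattern} of lag $j$. Thus $X=\sum_j\epsilon_{-j}v_j$ coordinatewise. A lag is \emph{isolated} if its pattern is nonzero and is not a multiple of the pattern of any other lag.

A \emph{score} is a nonnegative function of finitely many coordinates of a sequence, built from linear forms by finitely many sums, maxima and minima. Scores are Lipschitz and positively homogeneous.

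\begin{lemma}\label{l:pattern}
(i) If $a$ is generic, every lag is isolated. If $a$ is one-sided, the lags $j\ge m$ are isolated and $v_j=0$ for $j<m$. If $a$ is geometric, the lags $j>m$ are isolated, no two of the patterns $v_k$, $k\in\K$, are proportional, and $v_{k-nr}=\rho^nv_k$ for $k\in\K$, $n\ge0$.

(ii) Suppose $\sum_j|a_j|^\alpha<\infty$. Let $g^*\ge0$ be positively homogeneous on $\bigcup_j\R v_j$, with $\sum_{j,\sigma}g^*(\sigma v_j)^\alpha<\infty$. For every $\varepsilon>0$ there is a score $g$ with
\begin{equation}\label{e:approx}
\sum_{j,\sigma}\big|g(\sigma v_j)^\alpha-g^*(\sigma v_j)^\alpha\big|<\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
See Section~\ref{s:pf-pattern}.
\end{proof}

For $c,c'\ge0$, regular variation gives
\begin{equation}\label{e:one-jump}
\P\big(\sigma\epsilon_0>0,\ c|\epsilon_0|>y,\ c'|\epsilon_0|\le y\big)/G(y)\to p_\sigma(c^\alpha-c'^\alpha)_+.
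\end{equation}
The errors that single innovations cause for the alarm $\I(g(X)>y)$ are therefore measured by
\[
\FN(g)=\sum_{j,\sigma}p_\sigma\big((\sigma a_{j+h})_+^\alpha-g(\sigma v_j)^\alpha\big)_+,\qquad
\FP(g)=\sum_{j,\sigma}p_\sigma\big(g(\sigma v_j)^\alpha-(\sigma a_{j+h})_+^\alpha\big)_+.
\]
By Lemma~\ref{l:pattern}(i), we may define $g^*$ by $g^*(0)=0$ and
\begin{equation}\label{e:gstar}
g^*(zv_j)=(za_{j+h})_+\ \text{ for isolated }j,\qquad
g^*(wv_k)=|w|\,x_{k,\sgn w}^{1/\alpha}\ \text{ for }k\in\K.
\end{equation}
The second formula applies only in the geometric case, where $x$ is a minimizer in \eqref{e:beta-geo}. Substitution shows that, for all three types,
\begin{equation}\label{e:gstar-beta}
\max\{\FN(g^*),\FP(g^*)\}=\beta_h.
\end{equation}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:proof}

We begin with the lower bounds on the error.

\begin{lemma}\label{l:lower}
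If $a$ is not geometric, then $\liminf\Delta_h(y)/G(y)\ge\beta_h$. If $a$ is geometric and $(D_\theta)$ holds, then $\liminf\Delta_h(y)/G(y)\ge\theta\beta_h$.
\end{lemma}

\begin{proof}
We use two facts about a fixed lag $j$ and a fixed $c>0$. First, on $\{|\epsilon_{-j}|>cy\}$ we have $Z_h=\I(a_{j+h}\epsilon_{-j}>y)$, except on an event of probability $o(G(y))$. This is because $Y_h-a_{j+h}\epsilon_{-j}$ is finite and independent of $\epsilon_{-j}$. Second, two such events with different lags overlap with probability $O(G(y)^2)$.

There is nothing to prove for generic $a$. If $a$ is one-sided, the events $\{a_{j+h}\epsilon_{-j}>y\}$, $m-h\le j<m$, are independent of $\F_0$. The miss probability of a calibrated alarm is therefore at least
\[
(1-q(y))\sum_{j=m-h}^{m-1}\P(a_{j+h}\epsilon_0>y)-o(G(y))=(\beta_h-o(1))G(y).
\]

Now let $a$ be geometric, and put $V_k=\sum_{n\ge0}\rho^n\epsilon_{nr-k}$ for $k\in\K$. By Lemma~\ref{l:pattern}(i),
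\[
X=\sum_{j>m}\epsilon_{-j}v_j+\sum_{k\in\K}V_kv_k.
\]
So an alarm $\phi$ based on $\F_0$ is a function of the independent variables $V_k$, $k\in\K$, and $\epsilon_{-j}$, $j>m$. Let $\phi_k(w)$ be obtained by setting $V_k=yw$ and integrating out the other variables. Put $\phi_{k,\sigma}(u)=\phi_k(\sigma u^{-1/\alpha})$ for $u>0$.

Fix $k,n,\sigma$ and a compact interval $B\subset(0,\infty)$. Let $D$ be the event that $w=\rho^n\epsilon_{nr-k}/y$ has sign $\sigma$ and $|w|^{-\alpha}\in B$. We claim that, uniformly in $\phi$,
\begin{equation}\label{e:local}
\E[\phi\,\I(D)]\ge G(y)\Big(\theta\,\omega_{n,\sigma}\int_B\phi_{k,\sigma}(u)\,du-o(1)\Big).
\end{equation}
Indeed, $V_k=yw+R$ with $R$ independent of $w$, and the left side equals $\E[\phi_k(w+R/y)\I(D)]$. By $(D_\theta)$, on the range defining $D$, the law of $w$ dominates the measure with density $G(y)(\theta\omega_{n,\sigma}\alpha|w|^{-\alpha-1}-o(1))$, with a uniform error term. Translation is continuous in $L^1(\R)$ and $0\le\phi_k\le1$. So deleting $R/y$ changes the resulting integral by $o(G(y))$, uniformly in $\phi$. The substitution $u=|w|^{-\alpha}$ gives \eqref{e:local}.

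On $D$, the condition $a_{k-nr+h}\epsilon_{nr-k}>y$ reads $u<b_{k,n,\sigma}$. Let $b_*$ be the largest of the $b_{k,n,\sigma}$, fix $N>b_*\vee1$, and put $x_{k,\sigma}=b_*\wedge\int_{1/N}^N\phi_{k,\sigma}$. For $0\le b\le b_*$,
\[
\int_{1/N}^N(1-\phi_{k,\sigma}(u))\,\I(u<b)\,du\ge(b-x_{k,\sigma})_+-\frac1N,\qquad
\int_{1/N}^N\phi_{k,\sigma}(u)\,\I(u\ge b)\,du\ge(x_{k,\sigma}-b)_+.
\]
Apply \eqref{e:local} to $1-\phi$ and to $\phi$, and sum over $k$, $\sigma$ and $n\le N$. By \eqref{e:beta-geo}, the larger error probability of $\phi$, divided by $G(y)$, is at least
\[
\theta\beta_h-\frac1N\sum_{k,n,\sigma}\omega_{n,\sigma}-b_*\sum_{k,\sigma}\sum_{n>N}\omega_{n,\sigma}-o(1).
\]
Let $y\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas \ref{l:jump} and \ref{l:lower} and \eqref{e:lambda-Delta}, it remains to show that $\Delta_h(y)\le\beta_hG(y)+o(T(y))$.

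Fix $\varepsilon>0$. If $\sum_j|a_j|^\alpha<\infty$, take a score $g$ satisfying \eqref{e:approx} for the function $g^*$ in \eqref{e:gstar}. Otherwise take $g=0$. Let $g$ depend on the coordinates $0,\dots,\ell$ and have Lipschitz constant $L\ge1$. Fix $0<\delta<1/(4L)$, and then a large $M>1/\max_j|a_j|$.

\medskip
\emph{Step 1: the side information.} Let $\Lambda=\{\pm My(1+\delta)^i:i\ge0\}$. If $|\epsilon_s|>My$, let $\wt\epsilon_s$ be the point of $\Lambda$ with the same sign as $\epsilon_s$ and with $|\wt\epsilon_s|<|\epsilon_s|\le(1+\delta)|\wt\epsilon_s|$. Otherwise let $\wt\epsilon_s=0$. Define
\[
J(z)=\min\{j:|a_jz|>\delta y\}\quad(z\in\Lambda),\qquad W_t=\{z\in\Lambda:\wt\epsilon_{t-J(z)}=z\}.
\]
The minimum is over a finite nonempty set. We say that an innovation with $\wt\epsilon_s\ne0$ is \emph{announced} at time $s+J(\wt\epsilon_s)$. This is the first time at which its rounded contribution to the series exceeds $\delta y$ in absolute value. The announcement reveals both $\wt\epsilon_s$ and $s$.

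The set $W_t$ has expected size $\mu:=G(My)$, so it is almost surely finite. The process $\{(Y_t,W_t)\}$ is stationary. Also $\limsup\mu/T(y)=O(M^{-\alpha})$.

\medskip
\emph{Step 2: its entropy is negligible.} We show that
\begin{equation}\label{e:entropy}
\lim_{M\to\infty}\limsup_{y\to\infty}H(W_0\mid Y_0)/T(y)=0.
\end{equation}
Let $\mu_z=\P(z\in W_0)=\P(\wt\epsilon_0=z)$, so that $\sum_z\mu_z=\mu$. By Potter's bounds, the exponent $i$ of $z$ has bounded mean under the distribution $\mu_z/\mu$. That distribution therefore has bounded entropy. Thus, for large $y$,
\[
\sum_z\mu_z\log(\mu/\mu_z)\le C_\delta\,\mu,
\]
where $C_\delta$ does not depend on $M$.

Let $\chi=\I(|Y_0|>\delta y/2)$ and $Q=\E\chi\sim(2/\delta)^\alpha T(y)$. If $z\in W_0$ and $\chi=0$, then $|Y_0-a_{J(z)}\epsilon_{-J(z)}|>\delta y/2$. This last event is independent of $\{z\in W_0\}$. By Lemma~\ref{l:jump}(i), its probability is at most $\nu:=CT(y)$, uniformly in $z$. Hence
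\[
\P(z\in W_0,\ \chi=1)\le\mu_z,\qquad\P(z\in W_0,\ \chi=0)\le\nu\mu_z.
\]
A Bernoulli($x$) variable has entropy at most $x\log(e/x)$, which increases on $[0,1]$. For large $M$ and $y$ we have $\mu\le Q$ and $\nu\le1$, so
\begin{align*}
H(W_0\mid Y_0)&\le\sum_zH\big(\I(z\in W_0)\mid\chi\big)
\le\sum_z\Big(\mu_z\log\frac{eQ}{\mu_z}+\nu\mu_z\log\frac e{\nu\mu_z}\Big)\\
&\le\mu\Big(\log\frac{eQ}\mu+C_\delta\Big)+\nu\mu\Big(\log\frac e{\nu\mu}+C_\delta\Big).
\end{align*}
The second term is $o(\mu)$, because $\nu$ and $\mu$ are regularly varying with index $-\alpha$. The first term, divided by $T(y)$, has upper limit $O(M^{-\alpha}\log M)$. This proves \eqref{e:entropy}.

\medskip
\emph{Step 3: an informed alarm.} Define $\wt\xi_j$ like $\xi_j$, with $\wt\epsilon_{-j}$ in place of $\epsilon_{-j}$. Call $j$ \emph{active} if $\|\wt\xi_j\|>\delta y$. The innovation at an active lag is announced by time $h$. Consider the following rule, which is based on $\F_0\vee\mathcal W$.
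\begin{quote}
If some active lags have been announced by time $0$, raise an alarm when $a_{j+h}\wt\epsilon_{-j}>y$ for one of them. Otherwise, raise an alarm when $g(X)>y$.
\end{quote}
Discard the exceptional event in Lemma~\ref{l:jump}(ii), and the event that an announcement is made at one of the times $1,\dots,h$. Their total probability is at most $O(T(y)^2)+h\mu$. Every active lag has now been announced by time $0$. There are three cases.

In case (a) of Lemma~\ref{l:jump}(ii), no lag is active. Both $Y_h$ and $g(X)$ are at most $4L\delta y<y$, so there is no error.

In case (b) with $|\epsilon_{-j}|>My$, only $j$ can be active. If it is not, then $\|\bY\|\le(1+\delta)\delta y+\delta y\le4\delta y$, and again there is no error. If it is active, an error forces $|a_{j+h}\epsilon_{-j}-y|\le\delta y$. Summed over $j$, this has probability at most
\[
T((1-2\delta)y)-T((1+\delta)y)=(O(\delta)+o(1))T(y).
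\]

In case (b) with $|\epsilon_{-j}|\le My$, no lag is active. Also $\max_{-\ell\le u\le h}|a_{j+u}|>\delta/M$, so $j$ lies in a finite set that does not depend on $y$. If $\sum_j|a_j|^\alpha=\infty$, this case has probability $O(G(y))=o(T(y))$. Suppose instead that the sum is finite. A miss requires
\[
a_{j+h}\epsilon_{-j}>(1-\delta)y\quad\text{and}\quad g(\epsilon_{-j}v_j)\le(1+L\delta)y,
\]
while a false alarm requires
\[
a_{j+h}\epsilon_{-j}\le(1+\delta)y\quad\text{and}\quad g(\epsilon_{-j}v_j)>(1-L\delta)y.
\]
Apply \eqref{e:one-jump} to each of the finitely many lags, and then enlarge the sum to all $j$. By \eqref{e:approx} and \eqref{e:gstar-beta}, each kind of error has probability at most $(\beta_h+\varepsilon+C_g\delta+o(1))G(y)$. Here $C_g$ depends on neither $M$ nor $\delta$, since $\sum_j|a_j|^\alpha$ and $\sum_{j,\sigma}g(\sigma v_j)^\alpha$ are finite.

\medskip
\emph{Step 4: removing the side information.} Combining Step 3, Lemma~\ref{l:side} and \eqref{e:entropy}, and letting $M\to\infty$, we obtain
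\[
\limsup_{y\to\infty}\frac{\Delta_h(y)-\beta_hG(y)}{T(y)}\le C\varepsilon+C_g'\delta,
\]
where $C$ depends only on the model. Let $\delta\downarrow0$ and then $\varepsilon\downarrow0$.
\end{proof}

\section{Statistical Inference for Optimal Predictors}\label{s:inference}

We now construct alarms from a sample $Y_1,\dots,Y_n$, with no knowledge of the model. The construction combines two known devices. The exceedance probability is estimated by exponential weighting of countably many experts \citep{GLM,CL}. The alarm rate is controlled by a threshold recursion like that of \cite{GC}.

\subsection{A Model-Free Predictor}

Let $f_1,f_2,\dots$ enumerate the $[0,1]$-valued functions of finitely many coordinates of a sequence that are built from rational affine functions by finitely many sums, maxima and minima.

\begin{algorithm}[H]
\caption{Model-Free Extreme Event Prediction}\label{alg}
\begin{algorithmic}[1]
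\Statex \textbf{Inputs:} $Y_1,\dots,Y_n$, threshold $y$, lead time $h$, step size $\gamma\in(0,1]$.
\Statex Set $\tau_1=0$. For $t=1,\dots,n$:
\State Put $f_{k,t}=f_k(Y_t/y,\dots,Y_1/y,0,0,\dots)$ for $k\ge1$.
\State Put $w_{k,t}=2^{-k}\exp\{-\frac12\sum_s(f_{k,s}-Z_{s+h})^2\}$, summing over $1\le s<t$ with $s\equiv t\pmod h$.
\State Put $\wh\pi_t=\sum_kw_{k,t}f_{k,t}/\sum_kw_{k,t}$, and predict $Z_{t+h}$ by $A_t=\I(\wh\pi_t>\tau_t)$.
\State Update $\tau_{t+1}=\tau_t+\gamma(A_t-Z_t)$.
\end{algorithmic}
\end{algorithm}

\subsection{Asymptotic Calibration and Optimality}

\begin{theorem}\label{t:learn}
Run Algorithm~\ref{alg} with threshold $y_n$ and step size $\gamma_n$, and put $q_n=q(y_n)$. Suppose that $\gamma_n\to0$ and $\gamma_nnq_n\to\infty$, and that one of the following holds.

(i) The series is stationary and ergodic, and $y_n=y$ is fixed.

(ii) The series satisfies the hypotheses of Corollary~\ref{c:main}(i), and $y_n\to\infty$.

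Then, as $n\to\infty$,
\[
\frac1n\sum_{t=1}^n\P(A_t=1)\sim q_n\qquad\text{and}\qquad
\frac{\sum_{t=1}^n\P(A_t=1,\ Y_{t+h}>y_n)}{\sum_{t=1}^n\P(A_t=1)}=\lambda_h(y_n)+o(1).
\]
\end{theorem}

Admissible step sizes exist as soon as $nq_n\to\infty$. Write $\pi_t=\E[Z_{t+h}\mid\F_t]$. The proof uses the model only through the next lemma.

\begin{lemma}\label{l:learn}
In either setting of Theorem~\ref{t:learn}, let $\varepsilon>0$.

(a) For some $k$, $\limsup_n\E(f_k(X/y_n)-\pi_0)^2/q_n\le\varepsilon$.

(b) There is an alarm $\phi_0$ based on $\F_0$, depending on $n$, whose two error probabilities are at most $\Delta_h(y_n)+(\varepsilon+o(1))q_n$, and whose time shifts $\phi_t$ have the following property. For both $U_t=Z_t$ and $U_t=\phi_t$, with $d=\lceil B/q_n\rceil$,
\begin{equation}\label{e:LLN}
\lim_{B\to\infty}\limsup_{n\to\infty}\frac1{dq_n}\E\Big|\sum_{t=1}^d(U_t-\E U_0)\Big|=0.
\end{equation}
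\end{lemma}

\begin{proof}
See Section~\ref{s:pf-learn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:learn}]
We drop the index $n$ from $y$, $q$ and $\gamma$. Sums are over $1\le t\le n$.

\emph{Calibration.} The threshold cannot decrease when it is negative, and cannot increase when it is at least one. Hence $-\gamma\le\tau_t\le1+\gamma$. Telescoping $\tau_t$ and $\tau_t^2$ gives
\begin{equation}\label{e:telescope}
\Big|\sum(A_t-Z_t)\Big|\le\frac2\gamma,\qquad\sum\tau_t(A_t-Z_t)\ge-\frac\gamma2\sum(A_t+Z_t).
\end{equation}
The first bound proves the first assertion.

\emph{Estimation.} The map $x\mapsto e^{-x^2/2}$ is concave on $[-1,1]$. By Jensen's inequality, the total weight at time $t+h$ is at most $\exp\{-(\wh\pi_t-Z_{t+h})^2/2\}$ times the total weight at time $t$. Multiplying within each residue class modulo $h$, we get, for every $k$,
\[
\sum(\wh\pi_t-Z_{t+h})^2\le\sum(f_{k,t}-Z_{t+h})^2+2hk\log2.
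\]
Take expectations and subtract $\sum\E(\pi_t-Z_{t+h})^2$. Padding with zeros affects $f_{k,t}$ at finitely many times only, so
\[
\sum\E(\wh\pi_t-\pi_t)^2\le n\,\E(f_k(X/y)-\pi_0)^2+C_k.
\]
By Lemma~\ref{l:learn}(a), the left side is $o(nq)$. Take $\phi_t$ from part (b), and note that $\E\phi_0=O(q)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:est}
\sum\E\big|(\wh\pi_t-\pi_t)(A_t-\phi_t)\big|=o(nq).
\end{equation}

\emph{Averaging.} Let $U_t$ be $Z_t$ or $\phi_t$. Consider a block $I$ of $d$ consecutive times, and put $S_I=\sum_{t\in I}(U_t-\E U_0)$. The oscillation of $\tau_t$ on $I$ is at most $3\wedge\gamma\sum_{t\in I}(A_t+Z_t)$. Also $\sum_{t\in I}|U_t-\E U_0|\le|S_I|+2d\,\E U_0$. Therefore
\[
\Big|\sum_{t\in I}\tau_t(U_t-\E U_0)\Big|\le5|S_I|+2\gamma d\,\E U_0\sum_{t\in I}(A_t+Z_t).
\]
Sum over blocks. The last, incomplete block contributes $O(B+1)$ in expectation. Letting $n\to\infty$ and then $B\to\infty$, we obtain from \eqref{e:LLN} that
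\begin{equation}\label{e:avg}
\E\Big|\sum\tau_t(U_t-\E U_0)\Big|=o(nq).
\end{equation}

\emph{Optimality.} Let $e_1$ and $e_2$ be the miss and false alarm probabilities of $\phi_0$. Then $\E[\pi_0\phi_0]=q-e_1$ and $q-\E\phi_0=e_1-e_2$. By the definition of $A_t$, we have $(\wh\pi_t-\tau_t)(A_t-\phi_t)\ge0$. Together with \eqref{e:telescope}--\eqref{e:avg}, this yields
\begin{align*}
\sum\E[A_tZ_{t+h}]=\sum\E[\pi_tA_t]&\ge\sum\big(q-e_1+(e_1-e_2)\E\tau_t\big)-o(nq)\\
&\ge n\big(q-\max\{e_1,e_2\}\big)-o(nq)\ge nq\big(\lambda_h(y)-\varepsilon-o(1)\big).
\end{align*}
Conversely, shift each $A_t$ back to time $0$ and average. The result is an alarm based on $\F_0$ with mean $q+o(q)$. Hence $\sum\E[A_tZ_{t+h}]\le nq(\lambda_h(y)+o(1))$. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
Theorem 3.3 of \cite{VSC} concerns a single prediction time and a given quantile level $p$, with the marginal distribution function continuous at its $p$th quantile. Part (i) can be put in that form. First, run the algorithm on the latest $N$ observations, where $N$ is uniform on $\{1,\dots,n\}$ and independent of the data. This turns the time averages into probabilities at the present time. Second, if only $p$ is known, omit the scaling by $y$ and replace $Z_t$ by $\I(\wh F_t(Y_t)>p)$, where $\wh F_t$ is the empirical distribution function of $Y_1,\dots,Y_t$. By the ergodic Glivenko--Cantelli theorem this changes $o(n)$ labels in expectation, and the proof goes through.
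\end{remark}

\begin{remark}
Theorem~\ref{t:learn} is a consistency result for an algorithm with infinitely many experts, and it gives no rate. It does not analyze the truncated plug-in predictors suggested by \cite{VSC}. For growing thresholds it assumes \eqref{e:T}, which Theorem~\ref{t:main} does not need.
\end{remark}

\begin{thebibliography}{99}
\bibitem[Bobbia and Stoev(2026)]{BS}
Bobbia, B. and Stoev, S. (2026). On the optimal prediction of extreme events. arXiv:2606.26270.

\bibitem[Cesa-Bianchi and Lugosi(2006)]{CL}
Cesa-Bianchi, N. and Lugosi, G. (2006). \emph{Prediction, Learning, and Games}. Cambridge University Press.

\bibitem[Fries(2018)]{Fries}
Fries, S. (2018). Path prediction of aggregated $\alpha$-stable moving averages using semi-norm representations. arXiv:1809.03631.

\bibitem[Gibbs and Cand\`es(2021)]{GC}
Gibbs, I. and Cand\`es, E. (2021). Adaptive conformal inference under distribution shift. \emph{Advances in Neural Information Processing Systems} 34.

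\bibitem[Gourieroux et al.(2025)]{GLR}
Gourieroux, C., Lu, Y. and Robert, C.~Y. (2025). The causal-noncausal tail processes. arXiv:2506.04046.

\bibitem[Gy\"orfi et al.(1999)]{GLM}
Gy\"orfi, L., Lugosi, G. and Morvai, G. (1999). A simple randomized algorithm for sequential prediction of ergodic time series. \emph{IEEE Transactions on Information Theory} 45, 2642--2650.

\bibitem[Hoffmann-J{\o}rgensen(1974)]{HJ}
Hoffmann-J{\o}rgensen, J. (1974). Sums of independent Banach space valued random variables. \emph{Studia Mathematica} 52, 159--186.

\bibitem[Kulik and Soulier(2020)]{KS}
Kulik, R. and Soulier, P. (2020). \emph{Heavy-Tailed Time Series}. Springer.

\bibitem[Verma et al.(2024)]{VSC}
Verma, V., Stoev, S. and Chen, Y. (2024). On the optimal prediction of extreme events in heavy-tailed time series with applications to solar flare forecasting. arXiv:2407.11887.

\bibitem[Walters(1982)]{Walters}
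Walters, P. (1982). \emph{An Introduction to Ergodic Theory}. Springer.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proofs for Section~\ref{s:linear}}

\subsubsection{Proof of Lemma~\ref{l:jump}}\label{s:pf-jump}

\begin{proof}
The independent terms of \eqref{e:model} tend to zero almost surely, so $T$ is finite by the Borel--Cantelli lemma. Since $a$ is bounded, $G(cy/|a_j|)/G(y/|a_j|)\to c^{-\alpha}$ uniformly over the $j$ with $a_j\ne0$. Hence $T$ is regularly varying. Fatou's lemma gives the bound on $\liminf T/G$.

(i) We use the stopping argument of \cite{HJ}. Let $S_n$ be the partial sums of the $\xi_j$ in the order $j=0,1,-1,2,\dots$. Put $S^*=\sup_n\|S_n\|<\infty$ and $\kappa(x)=\P(S^*>x)$. Note that
\begin{equation}\label{e:union}
\sum_j\P(\|\xi_j\|>x)\le(\ell+h+1)T(x).
\end{equation}
Suppose that $S^*>4x$ and $\|\xi_j\|\le x$ for all $j$. At the first $n$ with $\|S_n\|>x$ we have $\|S_n\|\le2x$, so $\sup_{i>n}\|S_i-S_n\|>2x$. For fixed $n$, this last event is independent of $S_1,\dots,S_n$ and has probability at most $\kappa(x)$. Consequently,
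\[
\kappa(4x)\le\kappa(x)^2+(\ell+h+1)T(x).
\]
Since $\kappa(x)\to0$ and $T(x)/T(4x)\to4^\alpha$, the ratio $R=\kappa/T$ satisfies $R(4x)\le R(x)/2+C$ for large $x$. It is locally bounded, so it is bounded at infinity. Thus $\kappa=O(T)$. Part (i) follows from $\|\bY-\xi_j\|\le3S^*$.

(ii) We have just seen that, with probability at most $\kappa(\delta y)^2$, all $\|\xi_j\|\le\delta y$ and yet $\|\bY\|>4\delta y$. By \eqref{e:union} and independence, two lags have $\|\xi_j\|>\delta y$ with probability $O(T(y)^2)$. Finally, $\xi_j$ and $\bY-\xi_j$ are independent. By (i) and \eqref{e:union}, both have norm above $\delta y$ for some $j$ with probability $O(T(y)^2)$.

(iii) Let $L$ be a Lipschitz constant of $g$, and take $4L\delta<1$. We have $g(\xi_j)=g_{j,\sigma}|\epsilon_{-j}|$, where $\sigma$ is the sign of $\epsilon_{-j}$ and $g_{j,\sigma}\le L\max_{-\ell\le u\le h}|a_{j+u}|$. The function $y\mapsto\sum_{j,\sigma}\P(g_{j,\sigma}|\epsilon_0|>y)$ is $O(T(y))$. Unless it vanishes, it is regularly varying, for the same reason as $T$.

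Let $N=\sum_j\I(g(\xi_j)>y)$. By independence, $\E[N-\I(N\ge1)]\le(\E N)^2=O(T(y)^2)$. Outside the exceptional event in (ii), the indicators $\I(N\ge1)$ and $\I(g(\bY)>y)$ differ only if $|g(\xi_j)-y|\le L\delta y$ for some $j$. This has probability at most $(O(\delta)+o(1))T(y)$. Let $\delta\downarrow0$. The last two assertions follow by taking $g(\bY)=|Y_0|$ and $g(\bY)=(Y_0)_+$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{l:pattern}}\label{s:pf-pattern}

\begin{proof}
(i) If $a$ is one-sided and $j\ge m$, the last nonzero coordinate of $v_j$ has index $j-m$. This proves the claim in that case.

Otherwise all patterns are nonzero. Suppose $v_j=cv_k$ with $d=k-j>0$. Then $a_{i-d}=ca_i$ for all $i\le k$, so $a$ is geometric. Write $d=nr+d'$ with $0\le d'<r$. For all sufficiently negative $i$ we have $a_{i-d'}=c\rho^{-n}a_i$. Minimality of $r$ forces $d'=0$, and then $c=\rho^n$. For $i\le k$ and large $N$,
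\[
c^Na_{i-r}=a_{i-r-Nd}=\rho a_{i-Nd}=\rho c^Na_i.
\]
Maximality of $m$ now gives $k\le m$. Thus proportional patterns occur only at lags that are at most $m$ and congruent modulo $r$. Conversely, \eqref{e:geo} gives $v_{k-nr}=\rho^nv_k$ for $k\in\K$.

(ii) Choose finitely many distinct rays $\{ce:c>0\}$, each generated by some $e=\sigma v_j\ne0$, such that the signed patterns outside them contribute less than $\varepsilon/2$ to $\sum_{j,\sigma}g^*(\sigma v_j)^\alpha$. For each $e$, choose a coordinate $i_e$ with $e_{i_e}\ne0$, and let $c_e(x)=x_{i_e}/e_{i_e}$. Consider the scores
\[
g_\ell(x)=\max_e\ g^*(e)\Big(c_e(x)-\ell\max_{0\le i\le\ell}|x_i-c_e(x)e_i|\Big)_+.
\]
As $\ell\to\infty$, $g_\ell(x)$ tends to $g^*(x)$ if $x$ lies on a chosen ray, and to zero otherwise. Moreover, $g_\ell(\sigma v_j)\le C\max_e|a_{j-i_e}|$, with $C$ independent of $\ell$. By dominated convergence, \eqref{e:approx} holds for large $\ell$.
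\end{proof}

\subsubsection{Proof of Theorem~\ref{t:range}}\label{s:pf-range}

\begin{proof}
The idea is to place a fraction $1-\theta$ of the large innovations near a sparse set, chosen so that their lags can be read from the observations.

\emph{The innovations.} Let $P_l=O(l^2)$ be the $l$th prime, and put
\[
S=\big\{|\rho|^{-(l+i/P_l)}:\ l\ge1,\ 1\le i<P_l\big\}.
\]
Ratios of consecutive points of $S$ tend to one, and an interval $[cy,Cy]$ contains $O(\log^2y)$ of them. The fractions $i/P_l$ are all distinct, and two exponents from levels $l$ and $l'$ differ by a multiple of $1/(P_lP_{l'})$. Hence, for fixed $n\in\Z$ and $z,z'\in\pm S$ of order $y$,
\begin{equation}\label{e:sep}
|z'-\rho^nz|\ge c'y/\log^4y\qquad\text{unless $n=0$ and $z=z'$}.
\end{equation}

Start with a variable whose right and left tails are $p_+x^{-\alpha}$ and $p_-x^{-\alpha}$ for $x\ge1$. With probability $\theta$ keep it. Otherwise round its absolute value up to the next point of $S$. Call the result $\zeta$.

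Let $\epsilon_t=\zeta_t+N_t$, where the $\zeta_t$ are iid copies of $\zeta$ and the $N_t$ are iid normal, independent of them. If $\alpha>1$, choose the normal mean so that $\E\epsilon_t=0$. The innovations have the required tails and a smooth positive density. Since $a\in\mathcal S_\alpha$, the series converges \citep[Corollary 4.2.1]{KS} and \eqref{e:T} holds. Fatou's lemma, applied to the unrounded component, gives $(D_\theta)$. By Lemma~\ref{l:lower}, it suffices to prove that $\limsup\Delta_h(y)/G(y)\le\theta\beta_h$.

\emph{Rounded innovations can be recognized.} Fix $j\le m$ and a compact interval $B\not\ni0$. Let $S_y=(\pm S)\cap yB$ and $D=\{\zeta_{-j}\in S_y\}$. We claim that
\begin{equation}\label{e:recognize}
\inf_{R\in\F_0}\P(R\,\triangle\,D)=o(G(y)).
\end{equation}
Choose $i_0\ge0$ with $a_{j-i_0}\ne0$. For $\ell\ge i_0$, let $R$ be the event that
\[
\max_{0\le i\le\ell}|Y_{-i}-za_{j-i}|\le\sqrt y\qquad\text{for some }z\in S_y.
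\]
Since $X-\zeta_{-j}v_j$ is independent of $\zeta_{-j}$, we have $\P(D\setminus R)=o(G(y))$.

On $R$ we have $|Y_{-i_0}|>cy$, with $c>0$ independent of $\ell$. Let $\varepsilon>0$. By Lemma~\ref{l:jump}(iii) and \eqref{e:tight}, outside an event of probability $(\varepsilon+o(1))G(y)$, this forces $|\zeta_{-j'}|>c''y$ for some $|j'|\le K$. Here $K$ and $c''>0$ do not depend on $\ell$. Outside a further event of probability $o(G(y))$, the first $\ell+1$ coordinates of $X-\zeta_{-j'}v_{j'}$ are bounded by $\sqrt y$. On what remains of $R$,
\[
\max_{0\le i\le\ell}|\zeta_{-j'}a_{j'-i}-za_{j-i}|\le2\sqrt y.
\]
Now choose $\ell$ so large that each $v_{j'}$, $|j'|\le K$, that is not proportional to $v_j$ already fails to be so on the first $\ell+1$ coordinates. Since $z$ is of order $y$, for large $y$ the last display forces $v_j=\rho^nv_{j'}$, where $n=(j'-j)/r\in\Z$. It also forces $|\zeta_{-j'}-\rho^nz|=O(\sqrt y)$.

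For an unrounded $\zeta_{-j'}$, this has probability $O(y^{-\alpha-1/2}\log^2y)=o(G(y))$. For a rounded one, \eqref{e:sep} gives $j'=j$ and $\zeta_{-j}=z$, so $D$ occurs. This proves \eqref{e:recognize}.

\emph{Correcting the errors.} Take a score $g$ satisfying \eqref{e:approx} for the function in \eqref{e:gstar}, and consider the alarm $\I(g(X)>y)$. Apply Lemma~\ref{l:jump}(iii), \eqref{e:tight} and \eqref{e:gstar-beta}. Up to an event of probability $O(\varepsilon)G(y)$, the misses of this alarm form a finite union of events $\{\zeta_{-j}\in yB\}$ with $j\le m$ and $B$ as above. These events overlap negligibly and have total probability at most $(\beta_h+O(\varepsilon))G(y)$. The same holds for the false alarms.

In each of these events, rounded innovations account asymptotically for a fraction $1-\theta$ of the probability. By \eqref{e:recognize}, we can reverse the decision on that part using only $\F_0$, at a cost of $o(G(y))$. Both error probabilities are then at most $(\theta\beta_h+O(\varepsilon))G(y)$. Let $\varepsilon\downarrow0$.
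\end{proof}

\subsection{Proofs for Section~\ref{s:inference}}

\subsubsection{Proof of Lemma~\ref{l:learn}}\label{s:pf-learn}

\begin{proof}
\emph{Setting (i).} By martingale convergence, $\pi_0$ is approximated in $L^2$ by $[0,1]$-valued functions of finitely many observations. These may be taken continuous. By the lattice form of the Stone--Weierstrass theorem, they may be taken among the $f_k$. This proves (a). For (b), take a fixed nearly optimal alarm and apply the mean ergodic theorem.

\emph{Setting (ii), part (b).} Here $q(y)\sim\eta G(y)$ and $T=O(G)$. Take $\phi_0=\I(g(X)>y)$, where the score $g$ approximates the function in \eqref{e:gstar} closely enough. By Lemma~\ref{l:jump}(iii), \eqref{e:tight} and \eqref{e:one-jump}, its error probabilities are $(\FN(g)+o(1))G(y)$ and $(\FP(g)+o(1))G(y)$. Theorem~\ref{t:main} and \eqref{e:gstar-beta} give the required bound on them.

For any $\delta>0$, the same results express $U_t$, up to an $L^1$ error $\delta G(y)$, as a sum of a fixed number of indicators $\I(\epsilon_{t-j}\in yB_j)$, each of mean $O(G(y))$. For each $j$ these indicators are iid in $t$. Hence
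\[
\E\Big|\sum_{t=1}^d(U_t-\E U_0)\Big|\le2\delta\,dG(y)+C_\delta\sqrt{dG(y)},
\]
which implies \eqref{e:LLN}.

\emph{Setting (ii), part (a).} Define $\psi$ on $\bigcup_j\R v_j$ by $\psi(0)=0$ and $\psi(zv_j)=\I(za_{j+h}>1)$ for isolated $j$. In the geometric case, for $k\in\K$ and $\sigma=\sgn w$, also put
\[
\psi(wv_k)=\frac{\sum_n\omega_{n,\sigma}\,\I(|w|^{-\alpha}<b_{k,n,\sigma})}{\sum_n\omega_{n,\sigma}},
\]
with $0/0=0$. Let
\[
\Psi=\sum_j\psi(\epsilon_{-j}v_j/y),\qquad c(y)=\sum_{j:\,v_j=0}\P(a_{j+h}\epsilon_0>y)=O(G(y)).
\]
We claim that, uniformly over alarms $\phi$ based on $\F_0$,
\begin{equation}\label{e:Psi}
\E\big[\phi\,(Z_h-\Psi-c(y))\big]=o(G(y)).
\end{equation}
By Lemma~\ref{l:jump}(iii), we may replace $Z_h$ by $\sum_j\I(a_{j+h}\epsilon_{-j}>y)$. The isolated lags then cancel against the same terms of $\Psi$. The innovations at lags with $v_j=0$ are independent of $\F_0$, so their terms cancel against $c(y)$.

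In the geometric case, \eqref{e:local} holds with $\theta=1$ for both $\phi$ and $1-\phi$. Since $\P(D)/G(y)\to\omega_{n,\sigma}|B|$, it holds with equality. The lags $k-nr$ therefore contribute
\[
G(y)\sum_{k,\sigma}\int_0^\infty\phi_{k,\sigma}(u)\sum_n\omega_{n,\sigma}\big\{\I(u<b_{k,n,\sigma})-\psi(\sigma u^{-1/\alpha}v_k)\big\}\,du+o(G(y)).
\]
To justify this, note that the expression in braces is a step function vanishing for $u\ge b_*$. By \eqref{e:tight} and regular variation, large $n$ and small $u$ contribute an arbitrarily small multiple of $G(y)$. The inner sum is zero by the definition of $\psi$, which proves \eqref{e:Psi}.

The function $\psi$ takes finitely many values and is non-decreasing along each ray. It is therefore a finite sum $\sum_ic_i\I(g_i^*>1)$, with $c_i>0$, $\sum_ic_i\le1$ and positively homogeneous $g_i^*$. Moreover, $g_i^*(\sigma v_j)\le C\max_{|u|\le\ell}|a_{j+u}|$ for some fixed $\ell$. By Lemma~\ref{l:pattern}(ii), Lemma~\ref{l:jump}(iii) and \eqref{e:tight}, there are scores $g_i$ such that, for large $y$,
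\[
\E\Big|\Psi-\sum_ic_i\I(g_i(X)>y)\Big|\le\varepsilon G(y).
\]

For a small rational $\delta>0$, perturb the coefficients of $g_i$ to rational ones. This gives $g_i'$ with $|g_i'(x)-g_i(x)|\le\delta\|x\|$, where the norm is over the finitely many coordinates involved. At $x=X/y$, the function $1\wedge\big((g_i'(x)-1)_+/\delta\big)$ differs from $\I(g_i(x)>1)$ only if $\|x\|>\delta^{-1/2}$ or $|g_i(x)-1|\le2\sqrt\delta$. For small $\delta$, the probability of this is an arbitrarily small multiple of $G(y)$. Rounding the $c_i$ down to rationals as well, we obtain an expert $f_k$ with $\E|\Psi-f_k(X/y)|\le2\varepsilon G(y)$ for large $y$.

Finally, let $R=\pi_0-f_k(X/y)-c(y)$. Applying \eqref{e:Psi} with $\phi=\I(R>0)$ and with $\phi=\I(R<0)$ gives $\E|R|\le(4\varepsilon+o(1))G(y)$. Since $|R|\le2$ for large $y$,
\[
\E(\pi_0-f_k(X/y))^2\le2c(y)^2+4\E|R|\le(16\varepsilon+o(1))G(y).
\]
As $\varepsilon$ is arbitrary, (a) follows.
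\end{proof}

\end{document}
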